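\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\descent}{\textsc{Descent}}
\newcommand{\topup}{\textsc{TopUp}}
\newcommand{\survey}{\textsc{Survey}}
\newcommand{\step}{\textsc{Step}}
\newcommand{\sad}{\textsc{SampleAndDefer}}

\title{Calling the Borda Winner with Coin Flips:\\ The Optimal Randomized Competitive Ratio\\ with Next-Best Queries Is $\Theta(\log\log m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study winner determination when voters disclose their rankings of $m$ alternatives from the top down, one alternative per query, and an algorithm is compared with the shortest certificate for the instance. For Borda count, Shah and Yu gave an $O(\sqrt m)$-competitive algorithm, proved a lower bound of $3$, and asked whether a constant ratio is possible. We show that the optimal randomized competitive ratio is $\Theta(\log\log m)$. Our algorithm always certifies the complete set of winners, while our lower bound holds even for algorithms that may err with probability $1/3$. With at most $n$ voters, the optimal ratio is $\Theta(\min\{\log n,\log\log m\})$. The algorithm extends to every positional scoring rule at the cost of an explicit factor, and improves the earlier guarantee for concave rules.
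\end{abstract}

\section{Introduction}

When a group chooses among thousands of proposals, it cannot expect its members to rank them all. A natural interface asks each voter for a favorite, then for the next favorite, and so on, until the outcome is settled. Worst-case analysis says little about such an interface, because Borda count can require communicating a constant fraction of the whole profile~\cite{CS05}. It is more informative to compare an algorithm, instance by instance, with the fewest queries that would have proved who wins.

Shah and Yu~\cite{SY26} introduced this competitive analysis for voting. They found the optimal deterministic ratios for plurality and $k$-approval, and a linear lower bound for Condorcet-consistent rules. For Borda count they left a gap between $3$ and $O(\sqrt m)$, and asked whether a constant is achievable.

Their algorithms are deterministic. An elicitation platform, however, can poll a few random voters in depth before deciding what to ask everyone else. A poll cannot certify an exact winner, but it may indicate where a short certificate lies. We therefore ask:
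\begin{quote}
\emph{How close to the shortest certificate for the Borda winners can a randomized algorithm get?}
\end{quote}

\subsection{Our Results}

We answer this question up to a constant factor.

\begin{theorem}\label{thm:main}
For $n\ge2$ and $m\ge4$, the optimal competitive ratio of a randomized elicitation algorithm for Borda count, over instances with $m$ alternatives and at most $n$ voters, is
\[
\Theta\bigl(\min\{\log n,\ \log\log m\}\bigr).
\]
With no restriction on the number of voters, it is $\Theta(\log\log m)$.
\end{theorem}

In particular, no algorithm for Borda count is constant-competitive, even with randomization.

In Section~\ref{sec:model}, we recast elicitation as a covering problem. The reduction applies to every positional scoring rule and loses a factor $\kappa$ that equals $1$ for Borda. In Section~\ref{sec:warmup}, we develop two subroutines that already give a deterministic ratio of $O(\kappa\log\min\{n,m\})$.

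In Section~\ref{sec:borda}, we present the lower bound, which also applies to bounded-error algorithms, and a randomized algorithm with ratio $O(\kappa\log\log m)$. For a concave rule with top gap $\gamma>0$, this ratio is $O((m\gamma)^{-1}\log\log m)$. The bound in~\cite{SY26} is $O((m\gamma)^{-4/3}m^{2/3})$, where always $m\gamma\le2$. The appendices contain complete proofs of both results.

\subsection{Related Work}

\paragraph{Competitive elicitation.} Next-best queries were first analyzed competitively for one-sided matching, by Hosseini, Menon, Shah, and Sikdar~\cite{HMSS21} and by Peters~\cite{Pet22}. The closest work to ours is~\cite{SY26}. We adopt its model, its completion argument for bounding the cost of a certificate, and its idea of testing one alternative by querying the voters who have not yet revealed it. Comparing a query strategy with the cheapest certificate goes back at least to Charikar et al.~\cite{CFG02}. Next-best queries also correspond to the sorted accesses of Fagin, Lotem, and Naor~\cite{FLN03}. Their no-random-access algorithm has a ratio linear in the number of lists, which here is the number of voters.

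\paragraph{Techniques.} Our algorithm uses exponential weights, a standard tool for fractional covering~\cite{PST95,You95}. Its sampling pass is in the spirit of the sample-and-prune method of Kumar, Moseley, Vassilitskii, and Vattani~\cite{KMVV15}. Our lower bound chooses multiplicities of alternatives by adapting the inclusion--exclusion construction of Shearer's extremal measure for the local lemma~\cite{She85}. We prove the versions that we need.

\section{Model}\label{sec:model}

\paragraph{Instances and rules.} There are voters $V=\{1,\dots,n\}$ and a set $A$ of $m\ge2$ alternatives. Voter $i$ gives alternative $a$ the rank $\pi_i(a)$. A scoring vector $s_1\ge\dots\ge s_m$ with $s_1>s_m$ selects the alternatives maximizing $\sum_i s_{\pi_i(a)}$. Borda count has $s_r=m-r$.

\paragraph{Queries and competitive ratio.} A query to a voter reveals her best alternative not yet revealed. A collection of revealed prefixes is a \emph{certificate} if all its completions have the same winner set, and $\opt$ is the fewest queries in a certificate. A randomized elicitation algorithm knows $V$ and $A$, chooses queries adaptively, and stops only when it holds a certificate. Its competitive ratio is the supremum over instances of $\E[\text{number of queries}]/\opt$. The instance is fixed before the coins are flipped.

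\paragraph{Losses.} Define
\[
\bar\gamma=\max_{1\le j<m}\frac{s_1-s_{j+1}}{j},\qquad
\lambda_r=\frac{s_1-s_r}{\bar\gamma},\qquad
\kappa=\max_{r:\,s_r>s_m}\frac{r}{1+\lambda_r}.
\]
Then $0\le\lambda_r\le r-1$. We call the numbers $\lambda_r$ \emph{breakpoints}. Put $x_{ia}=\lambda_{\pi_i(a)}$. The winners minimize the \emph{loss} $\sum_i x_{ia}$, and we write $\rho$ for the minimum loss.

Borda has $\lambda_r=r-1$ and $\kappa=1$, while $k$-approval has $\kappa=k$. A rule is \emph{concave} if $s_r-s_{r+1}$ is nondecreasing in $r$, and its \emph{top gap} is $\gamma=(s_1-s_2)/(s_1-s_m)$. Such a rule has $\bar\gamma=(s_1-s_m)/(m-1)$ and $\lambda_r\ge(r-1)(m-1)\gamma$. Hence $\kappa\le1/((m-1)\gamma)$ when $\gamma>0$.

\paragraph{Depths and covers.} For a real depth $t\ge0$ and a depth vector $d\in\mathbb R_{\ge0}^V$, let
\[
S_i(t)=\{a:x_{ia}>t\},\qquad c_a(d)=\sum_i\min\{d_i,x_{ia}\},\qquad |d|=\sum_i d_i.
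\]
The \emph{coverage} $c_a$ is concave and nondecreasing. It is at most the loss of $a$, with equality exactly when $a$ lies in no $S_i(d_i)$. Writing $\vee$ for the coordinatewise maximum, we have
\begin{equation}\label{eq:basic}
c_a(d\vee e)-c_a(d)=\sum_i\int_{d_i\le t<e_i}\one[a\in S_i(t)]\,dt\ \le\sum_{i:\,a\in S_i(d_i)}(e_i-d_i)^+ .
\end{equation}
We call $d$ a \emph{cover} if $c_a(d)\ge\rho$ for all $a$.

To \emph{read} voter $i$ to depth $t$ is to learn $S_i(t')$ for all $t'\le t$. These sets change only at breakpoints, so an algorithm can read continuously and decide when to stop from what it has seen. The \emph{length} of an execution is the total length of the depth intervals it reads. Repeated reading is answered from memory.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}
\item[(i)] An execution of length $\ell$ needs at most $\kappa(n+\ell)$ queries.
\item[(ii)] After reading to depths $d$, one can tell whether $d$ is a cover. If it is, the responses form a certificate.
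\item[(iii)] We have $n\le2\opt$, and some cover $d^\star$ satisfies $\rho\le|d^\star|\le2\opt$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) To read to depth $t$, query the ranks $r$ with $\lambda_r\le t$ and $s_r>s_m$. They form a prefix of at most $\kappa(1+t)$ ranks. Every unrevealed alternative has $x_{ia}>t$ if $t<\lambda_m$, and $x_{ia}=\lambda_m$ otherwise.

(ii) Call $a$ \emph{exact} if it lies in no $S_i(d_i)$. If $d$ is a cover, every winner is exact and minimizes $c_a(d)$. Conversely, if some minimizer is exact, the minimum coverage is at least $\rho$. This condition is observable. When it holds, the winners in every completion are the exact minimizers.

(iii) Let a shortest certificate make $k_i\le m-1$ queries to voter $i$, and put $d'_i=\lambda_{k_i+1}\le k_i$. Fix a winner $w$ and any $a\ne w$. Complete each ballot by placing $a$, if unrevealed, in the first open position, and $w$, if unrevealed, in the last. Then $a$ has loss $c_a(d')$, while $w$ has loss at least $\rho$ and still wins. So $\rho\le c_a(d')\le|d'|\le\opt$, and $d^\star_i=\max\{d'_i,x_{iw}\}$ is the required cover. If more than half of the voters were unqueried, $a$ would beat $w$ in this completion. Hence $\opt\ge n/2$.
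\end{proof}

We fix such a cover $d^\star$ for the analysis. Our algorithms know neither $d^\star$ nor $\rho$.

\section{Warm Up: Geometric Descent}\label{sec:warmup}

Our first subroutine shrinks all remaining coverage gaps at a common exponential rate. The targets need to be known only up to a common shift $T$.

\begin{lemma}[\descent]\label{lem:descent}
Given current depths $d^0$, a nonempty $F\subseteq A$, reals $(T_a)_{a\in F}$, a budget $B>0$, and $\theta\in(0,1]$, a deterministic procedure of length $B\ln(1/\theta)$ reaches depths $d$ with the following property. Suppose that $T\in\mathbb R$ and $e\ge d^0$ satisfy $|e-d^0|\le B$ and $c_a(e)\ge T+T_a$ for all $a\in F$. Then
\[
T+T_a-c_a(d)\le\theta\,\bigl(T+T_a-c_a(d^0)\bigr)^+\qquad\text{for all }a\in F.
\]
\end{lemma}
\begin{proof}
At the current $d$, write $z(a)=\sum_{i:a\in S_i(d_i)}z_i$. Choose $z\ge0$ with $|z|=B$ to maximize $\min_{a\in F}(c_a(d)+z(a)-T_a)$. By~\eqref{eq:basic}, the maximum is at least $T$. Move to $d+\epsilon z$, with $\epsilon\le1$ as large as possible subject to two conditions: no coordinate passes its next breakpoint, and all values of $\epsilon$ used so far sum to at most $\ln(1/\theta)$. Each coverage rises by exactly $\epsilon z(a)$, so the positive part of each gap is multiplied by at most $1-\epsilon\le\exp(-\epsilon)$. Every move except the last has $\epsilon=1$ or reaches a breakpoint, so the sum reaches $\ln(1/\theta)$ after finitely many moves.
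\end{proof}

Small gaps can be closed directly.

\begin{lemma}[\topup]\label{lem:topup}
Given $g\ge0$, a deterministic procedure of length at most $g\min\{n,m\}$ raises every coverage that was at least $\rho-g$ to at least $\rho$.
\end{lemma}
\begin{proof}
If $n\le m$, add $g$ to every depth. Otherwise, for each $a$ in turn, advance voters with $a\in S_i(d_i)$ until length $g$ is spent or no such voter remains. Either way, each coverage rises by at least $g$ or reaches the loss of its alternative.
\end{proof}

\begin{theorem}\label{thm:det}
Every positional scoring rule has a deterministic algorithm that makes at most $\kappa(10+8\ln\min\{n,m\})\opt$ queries.
\end{theorem}
\begin{proof}
Let $\theta=1/\min\{n,m\}$. For $B=n,2n,4n,\dots$, start from $d=0$, run \descent{} with $F=A$ and $T_a=0$, and run \topup{} with $g=\theta B$. Stop if $d$ is a cover. Taking $T=\rho$ and $e=d^\star$ shows that this happens once $B\ge|d^\star|$. The last budget is therefore at most $4\opt$, and the total length is at most $8(1+\ln(1/\theta))\opt$. Apply Lemma~\ref{lem:reduction}.
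\end{proof}

\section{Borda Count (and Other Scoring Rules)}\label{sec:borda}

\subsection{An $\Omega(\log\log m)$ Lower Bound}

A random sample of voters misrepresents any one alternative with small probability. With exponentially many alternatives, however, every small sample can make some loser look exactly like the winner. Our lower bound repeats this obstruction at $R$ scales.

\begin{theorem}\label{thm:lower}
For every integer $R\ge2$ there is $m_R=2^{2^{O(R)}}$ with the following property. Let $n=10R\cdot4^R$ and $m\ge m_R$. Every randomized algorithm that outputs a Borda winner with probability at least $2/3$ on each instance makes, on some instance with $n$ voters and $m$ alternatives, at least $R\cdot\opt/400000$ queries in expectation.
\end{theorem}
\begin{proof}[Proof sketch]
Measure depth in long blocks of ranks. At level $j<R$ there are $2^j$ disjoint groups of $n/4^j$ voters, hidden inside the groups of the previous level. One group per level is marked, and the winner lies at depth at least $2^j$ throughout it. Revealing the winner costs only $\sum_j2^j\cdot n/4^j=O(n)$ blocks.

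Decoy alternatives make each group look marked until a constant fraction of it has been read to depth $2^j$. Finding the marked group thus costs $\Omega(n)$ blocks per level. In hindsight, the decoys of all levels are refuted together by reading one hidden set of $n/2^R$ voters to depth $O(2^R)$. Appendix~\ref{app:lower} gives the full proof.
\end{proof}

\subsection{A Matching Upper Bound}

The logarithm in Theorem~\ref{thm:det} arises because \descent{} only approaches its targets. If a cheap depth vector \emph{overshoots} every gap by a $\delta$ fraction, then \descent{} closes the gaps with length $O(B\log(1/\delta))$. By concavity, such a vector can be obtained by mixing $d^\star$ with a small multiple of an expensive vector that overshoots. We may therefore defer any collection of alternatives that some vector of size $B\operatorname{polylog}m$ covers with room to spare. That vector need not be read, and sampling can establish that it exists.

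\paragraph{State.} Set
\[
L=\max\{100,\ln m\},\qquad J=\lceil\ln m/\ln L\rceil\le L,\qquad p=L^{-11}.
\]
An attempt with budget $B$ has $J$ phases. Phase $j\in\{0,\dots,J-1\}$ uses
\[
g=B/L^j,\qquad \sigma=g/L^4,\qquad \tau=g/L^{21}.
\]
It maintains depths $d$, a set $G$ of active alternatives, a \emph{plan} $D\ge d$, and an estimate $v_a$ of $c_a(D)$ for each $a\in G$. These determine
\[
\mu_a=\frac{c_a(d)+v_a}{2},\qquad \omega_a=\exp(-\mu_a/\sigma),\qquad W=\sum_{a\in G}\omega_a,\qquad y_a=\frac{\omega_a}{W}.
\]
We write $\omega(S)$ and $y(S)$ for sums over $S\cap G$. Two operations change the state.

\paragraph{\survey.} Set $W_0\gets W$, and visit each voter $i$ in turn. Using the current weights, let
\[
D_i'=\min\{t\ge D_i:\ t\ge\tau\ \text{ or }\ \omega(S_i(t))<\sigma W_0/B\},\qquad
\xi_a=\min\{D_i',x_{ia}\}-\min\{D_i,x_{ia}\}.
\]
Independently with probability $p$, read voter $i$ from $d_i$ to $D_i'$ and add $\xi_a/p$ to each $v_a$. In either case, set $D_i\gets D_i'$. The vector $d$ is unchanged.

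\paragraph{\step.} Choose a voter $i$ attaining $\beta=\max_i y(S_i(d_i))$, and let $t=d_i$. Let $h$ be the smaller of $\sigma$ and the distance from $t$ to the next larger breakpoint. Put
\[
U=\Bigl(\sum_{a\in G}y_a\bigl(v_a-c_a(d)\bigr)\Bigr)^++\sigma.
\]
\begin{enumerate}
\item \emph{Audit.} With probability $h/U$, draw $a$ from $y$, and for every voter $k$ advance $d_k$ to $\max\{d_k,\min\{D_k,x_{ka}\}\}$.
\item \emph{Greedy move.} Advance $d_i$ to $\max\{d_i,t+h\}$. If now $d_i>D_i$, raise $D_i$ to $d_i$ and add the resulting increase in $c_a(D)$ to each $v_a$.
\end{enumerate}

The algorithm may not know $D_i$ for an unsampled voter. It stores the stopping rules that define $D_i$ instead. By induction on the updates, reading voter $i$ to depth $t$ reveals whether $D_i\le t$ and, if so, its value. This suffices to carry out both operations.

\begin{algorithm}[ht]
\caption{One attempt of \sad{} with budget $B$}\label{alg:attempt}
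\DontPrintSemicolon
$d\gets0$ and $G\gets A$\;
\For{$j=0,\dots,J-1$}{
  $D\gets d$ and $v_a\gets c_a(d)$ for $a\in G$; run \survey\;
  \While{$W\le W_0/2$ or $\max_i y(S_i(d_i))\ge\sigma L^2/B$}{
    run \survey{} if $W\le W_0/2$, and \step{} otherwise\;
  }
  $G\gets\{a\in G:v_a-c_a(d)\le g/L\}$ \tcp*{defer the others}
  give up if $G=\emptyset$\;
}
run \topup{} with parameter $B/m$\;
$\hat\rho\gets\min_{a\in G}c_a(d)$, \ $F\gets\{a\in A:c_a(d)<\hat\rho\}$, \ $\delta\gets L^{-9}$\;
\If{$F\ne\emptyset$}{run \descent{} on $F$ with $T_a=\hat\rho+\delta(\hat\rho-c_a(d))$, budget $2B$, and $\theta=\delta/2$\;}
\end{algorithm}

The algorithm \sad{} runs independent attempts (Algorithm~\ref{alg:attempt}) with $B=n,2n,4n,\dots$. It cuts an attempt off when its length reaches $CB\ln L$, for a large absolute constant $C$. It stops when an attempt ends with a cover, so by Lemma~\ref{lem:reduction} it never errs.

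\begin{theorem}\label{thm:upper}
For every positional scoring rule on $m\ge4$ alternatives, \sad{} has competitive ratio $O(\kappa\log\log m)$.
\end{theorem}
\begin{proof}[Proof sketch]
Suppose $B\ge|d^\star|$. A phase raises every $\mu_a$ almost to $\rho$. Afterwards, each active alternative either has a gap $L$ times smaller than the current scale, or is covered by the plan with room to spare and can be deferred.

To bound the length, call voter $i$ \emph{heavy} in a phase if $d^\star_i>\tau$. Surveys ensure that the light voters' part of $d^\star$ contributes almost nothing outside the plan. So in a typical step, one of two things happens. If heavy voters supply much of the missing coverage, the greedy move shrinks the gap geometrically. Each voter matters in this way in only $O(1)$ phases, up to a geometric tail, so these steps have total length $O(B\log L)$. Otherwise, a constant fraction of the step's expected length is spent inside $d^\star$, and these steps have expected total length $O(B)$. The final \descent{} has length $O(B\log L)$. Appendix~\ref{app:upper} gives the full proof.
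\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, use whichever of Theorems~\ref{thm:det} and~\ref{thm:upper} is better, with $\kappa=1$. For the lower bound, apply Theorem~\ref{thm:lower} with the largest $R\ge2$ such that $10R\cdot4^R\le n$ and $m_R\le m$. This $R$ is $\Omega(\min\{\log n,\log\log m\})$. If no such $R$ exists, that minimum is $O(1)$ and the trivial lower bound of $1$ suffices.
\end{proof}

\section{Discussion}

\paragraph{Large electorates.} Our hard instances have only polylogarithmically many voters as a function of $m$. Theorem~\ref{thm:main} concerns electorates of at most a given size, and does not rule out a constant ratio when voters greatly outnumber alternatives.

\paragraph{Other scoring rules.} For $k$-approval with $k\ge2$, the factor $\kappa=k$ equals the optimal deterministic ratio~\cite{SY26}. We do not claim that $\kappa$ is the right factor for every rule. For the harmonic rule it is $\Theta(m)$, so our bounds give nothing new there.

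\paragraph{Constants.} The powers of $L$ were chosen to simplify the proof, and the constant in Theorem~\ref{thm:upper} is large. For practical values of $m$, Theorem~\ref{thm:det} gives the better numerical guarantee.

\begin{thebibliography}{KMVV15}
\bibitem[CFG+02]{CFG02} M.~Charikar, R.~Fagin, V.~Guruswami, J.~Kleinberg, P.~Raghavan, and A.~Sahai. Query strategies for priced information. \emph{Journal of Computer and System Sciences}, 64(4), 2002.
\bibitem[CS05]{CS05} V.~Conitzer and T.~Sandholm. Communication complexity of common voting rules. In \emph{EC}, 2005.
\bibitem[FLN03]{FLN03} R.~Fagin, A.~Lotem, and M.~Naor. Optimal aggregation algorithms for middleware. \emph{Journal of Computer and System Sciences}, 66(4), 2003.
\bibitem[HMSS21]{HMSS21} H.~Hosseini, V.~Menon, N.~Shah, and S.~Sikdar. Necessarily optimal one-sided matchings. In \emph{AAAI}, 2021.
\bibitem[KMVV15]{KMVV15} R.~Kumar, B.~Moseley, S.~Vassilitskii, and A.~Vattani. Fast greedy algorithms in MapReduce and streaming. \emph{ACM Transactions on Parallel Computing}, 2(3), 2015.
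\bibitem[Pet22]{Pet22} J.~Peters. Online elicitation of necessarily optimal matchings. In \emph{AAAI}, 2022.
\bibitem[PST95]{PST95} S.~Plotkin, D.~Shmoys, and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Mathematics of Operations Research}, 20(2), 1995.
\bibitem[She85]{She85} J.~B.~Shearer. On a problem of Spencer. \emph{Combinatorica}, 5(3), 1985.
\bibitem[SY26]{SY26} N.~Shah and Z.~Yu. The art of calling the winner by asking just enough questions: Competitive preference elicitation with next-best queries. arXiv:2608.29087, 2026.
\bibitem[You95]{You95} N.~E.~Young. Randomized rounding without solving the linear program. In \emph{SODA}, 1995.
\end{thebibliography}

\appendix
\section*{\centering Appendix}

\section{Proof of the Lower Bound}\label{app:lower}

Fix $R\ge2$, and put $b=10R$, $n=b\,4^R$, and $M=2^b$. We construct hidden groups of voters, prove a lower bound for a search game on them, and then realize that game by Borda profiles.

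\subsection{Hidden Groups}

A \emph{level-$R$ structure} is a set of $b$ voters. For $j<R$, a \emph{level-$j$ structure} is a set $Y$ of $n/4^j$ voters together with a list of $M$ \emph{options}. Each option is an ordered pair of level-$(j+1)$ structures on disjoint subsets of $Y$.

\emph{Traces} are defined recursively. The only trace of a level-$R$ structure is its set. A trace of an option is the union of one trace of each of its two structures. A trace of any other structure is a trace of one of its options. Traces at level $j$ have size
\[
z_j=2^{R-j}b=n/2^{R+j}.
\]
A trace of an option at level $j$ is specified by fewer than $2^{R-j}$ further choices of options, so there are at most $M^{2^{R-j}}=2^{z_j}$ specifications. A set $X$ \emph{exposes} an option if it contains at least half of some trace of that option. This property passes to supersets of $X$.

\begin{lemma}\label{lem:structure}
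There is a level-$0$ structure on $V$ with the following property. In every structure of level $j<R$ occurring in it, with set $Y$, every $X\subseteq Y$ with $|X|\le|Y|/64$ exposes fewer than $n$ options.
\end{lemma}
\begin{proof}
Build the structure from the top down, choosing the two disjoint subsets of each option uniformly and independently. Condition on the set $Y$ of one level-$j$ structure, fix $X$, and write $z=z_j\ge2b$. By symmetry, each specified trace is a uniform $z$-subset of $Y$. At least half of it lies in $X$ with probability at most $\binom{z}{z/2}64^{-z/2}\le4^{-z}$. So each option is exposed with probability at most $2^{-z}\le M^{-2}$, independently of the others. At least $n$ options are exposed with probability at most $M^nM^{-2n}=M^{-n}$. There are at most $(2M)^R$ structures to consider and $2^n$ sets $X$ for each, and $(2M)^R2^nM^{-n}<1$.
\end{proof}

Fix this structure and make it public. It is the only level-$0$ \emph{group}. Each group $u$ of level $j<R$ selects one of its options $o_u$ uniformly and independently, and the two structures of that option become level-$(j+1)$ groups. Thus the level-$j$ groups are indexed by $u\in\{0,1\}^j$, and their sets $Y_u$ are disjoint. Independently, for each $j<R$, choose a uniform \emph{mark} $u_j\in\{0,1\}^j$. The option indices and the marks are the \emph{secrets}.

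Let $Z$ be the union of the level-$R$ groups, so $|Z|=n/2^R$. For a group $u$ of level $j<R$, the set $Z\cap Y_u$ is a trace of $o_u$. Call $X\subseteq Y_u$ \emph{safe} if it does not expose $o_u$.

\subsection{Patterns and a Short Certificate}

A \emph{pattern} is a vector in $\{0,1,2,4,\dots,2^{R-1},\infty\}^V$. Define
\[
w^0=0,\qquad w^{j+1}=w^j\vee2^j\one_{Y_{u_j}},\qquad w=w^R.
\]
Then $|w|-|w^j|\le\sum_{l\ge j}n/2^l\le2n/2^j$. For a group $u$ of level $j<R$ and a safe $X\subseteq Y_u$, the \emph{decoy} $\phi(u,X)$ is the pattern equal to $2^j$ on $X$, to $\infty$ on $Y_u\setminus X$, and to $w^j$ elsewhere. Let $\X$ be the set of patterns that are coordinatewise at least $w$ or at least some decoy. This set is upward closed.

\begin{lemma}\label{lem:short}
The vector $e=w+\one_V+2^{R+2}\one_Z$ satisfies $|e|\le7n$ and $\max_ie_i\le2^{R+3}$. Moreover, $\sum_i\min\{e_i,x_i\}\ge|w|+1$ for every $x\in\X\setminus\{w\}$.
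\end{lemma}
\begin{proof}
The first two bounds are immediate, as is the last when $x\ge w$. Suppose $x\ge\phi(u,X)$, with $u$ at level $j$. Then $\min\{e_i,x_i\}\ge w^j_i$ for every $i$. Since $X$ is safe, $(Z\cap Y_u)\setminus X$ contains more than $z_j/2$ voters. On these, $\min\{e_i,x_i\}\ge w_i^j+1+2^{R+2}$. The sum is therefore at least
\[
|w^j|+1+2^{R+1}z_j=|w^j|+1+2n/2^j\ge|w|+1.\qedhere
\]
\end{proof}

\subsection{The Search Game}

For a nonnegative integer vector $d$, the \emph{truncation} $x^d$ replaces every coordinate $x_i>d_i$ by $\infty$. Since $\X$ is upward closed,
\[
\X^d:=\{x^d:x\in\X\}=\{x\in\X:x=x^d\}.
\]
A player starts at $d=0$, sees $\X^d$ at all times, and may repeatedly increase one coordinate of $d$ by $1$ before stopping.

\begin{lemma}\label{lem:game}
Every player stops with $d\ge w$ and $|d|<Rn/25600$ with probability at most $3/100$.
\end{lemma}
\begin{proof}
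By fixing coins, assume the player is deterministic. For a level-$j$ group $u$, let $X_u=\{i\in Y_u:d_i\ge2^j\}$.

We divide the play into stages $0,\dots,R-1$, in which secrets are announced. At the start of stage $j$, all secrets of levels below $j$ are announced. During the stage, a level-$j$ group $u$ is \emph{opened} as soon as $|X_u|>|Y_u|/64$ or $X_u$ is unsafe. We then announce $o_u$ and whether $u=u_j$. Groups that qualify together are opened one at a time in lexicographic order. The stage ends when $u_j$ is opened. After the last stage, all secrets are announced. All openings and stage changes caused by a move take place before the player sees the new $\X^d$.

\medskip\noindent\textbf{The announcements determine the view.} In stage $j$, we claim that a pattern $x=x^d$ lies in $\X$ if and only if it dominates one of the following:
\begin{itemize}
\item a decoy of level below $j$;
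\item a decoy of an opened level-$j$ group;
\item $\phi(u,X_u)$ for an unopened level-$j$ group $u$.
\end{itemize}
All of these are decoys, which gives one direction. For the other, every decoy not in the first two items, and also $w$, dominates $w^j\vee2^j\one_{Y_u}$ for some unopened level-$j$ group $u$. (For $w$ and for decoys of higher levels, take $u=u_j$.) If $x=x^d$ dominates this vector, then $x_i\ge2^j>d_i$ on $Y_u\setminus X_u$. This forces $x_i=\infty$ there, so $x\ge\phi(u,X_u)$.

The listed patterns depend only on $d$ and the announcements so far. Hence the same is true of $\X^d$.

\medskip\noindent\textbf{Early openings are unlikely.} An opening of $u$ is \emph{early} if $|X_u|\le|Y_u|/64$ at that time. Fix all secrets except $o_u$. Two plays with different values of $o_u$ agree until $u$ is opened in one of them or its stage ends. So the sets $X_u$ at which early openings occur, over all values of $o_u$, form a chain. The largest has size at most $|Y_u|/64$ and exposes all these values. By Lemma~\ref{lem:structure}, there are fewer than $n$ of them. Thus some group is opened early with probability at most $2^Rn/M\le1/100$.

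\medskip\noindent\textbf{Most stages open many groups.} Fix all secrets except $u_j$. Two plays with different marks agree until one of the two marked groups is opened. So distinct marks for which stage $j$ ends give distinct numbers of openings in that stage. Call the stage \emph{short} if it ends after at most $2^j/100$ openings. This has probability at most $1/100$. By Markov's inequality, at least $R/2$ stages are short with probability at most $2/100$.

\medskip\noindent\textbf{Total cost.} Suppose neither of these two bad events occurs and the final $d$ dominates $w$. Then $X_{u_j}=Y_{u_j}$ for all $j$, so every stage has ended. For each stage $j$ that is not short,
\[
\bigl|\{i:d_i\ge2^j\}\bigr|\ge\frac{2^j}{100}\cdot\frac{n}{64\cdot4^j}=\frac{n}{6400\cdot2^j}.
\]
Therefore $|d|\ge\sum_{j<R}2^{j-1}\,|\{i:d_i\ge2^j\}|\ge(R/2)\cdot n/12800$.
\end{proof}

\subsection{Hiding Multiplicities}

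An elicitation algorithm sees how many alternatives share each truncated pattern. We choose multiplicities so that these counts carry no additional information. Let $Q=2n(R+1)$ and $k=Q^n$.

\begin{lemma}\label{lem:mult}
One can assign to each nonempty upward closed set $\X$ of patterns a multiset of $k$ patterns from $\X$ such that:
\begin{enumerate}
\item[(i)] a pattern of $\X$ occurs exactly once if all its coordinates are finite, and at least $Q/2$ times otherwise;
\item[(ii)] for every $d$, the multiset of truncations depends only on $d$ and $\X^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t(x)$ be the number of infinite coordinates of $x$. Say that $x'$ \emph{refines} $x$ if it agrees with $x$ on all finite coordinates of $x$. Define multiplicities $N(x)$, by induction on $t(x)$, through
\[
\sum_{x'\text{ refines }x}N(x')=f(x):=Q^{t(x)}\one[x\in\X].
\]
If $x\notin\X$, no refinement of $x$ lies in $\X$, so inductively $N(x)=0$. If $x\in\X$ and $t(x)=0$, then $N(x)=1$. If $x\in\X$ and $t(x)>0$, each proper refinement of $x$ refines one of the at most $n(R+1)$ patterns obtained by making one infinite coordinate finite. Earlier multiplicities are nonnegative, so
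\[
N(x)\ge Q^{t(x)}-n(R+1)Q^{t(x)-1}=Q^{t(x)}/2.
\]
The equation for the all-$\infty$ pattern shows that the total multiplicity is $k$. This proves (i).

If $x=x^d$, a pattern refines $x$ if and only if its truncation does. So exactly $f(x)$ truncations refine $x$, and $f(x)$ is determined by $\X^d$. By induction on $t(x)$, these numbers determine how many truncations equal $x$. This proves (ii).
\end{proof}

\subsection{The Borda Profiles}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Lambda=2nk$, $K=2^{R+3}$, and $m_R=k+nK\Lambda$. Then $\log m_R=O(n\log n)=2^{O(R)}$. For $m\ge m_R$, designate $k$ \emph{main} alternatives, and give each voter a private list of $K\Lambda$ \emph{fillers}.

Draw the secrets, and assign the patterns of Lemma~\ref{lem:mult} to the main alternatives by a uniformly random bijection. For each finite value $t$, voter $i$ places the main alternatives with $x_i=t$ at ranks $t\Lambda+1,t\Lambda+2,\dots$, in a fixed order of names. She fills her other ranks up to $K\Lambda$ with her fillers, in order. All remaining alternatives follow in the fixed order.

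\medskip\noindent\textbf{Offline certificate.} Query voter $i$ exactly $e_i\Lambda\le K\Lambda$ times, with $e$ from Lemma~\ref{lem:short}. The unique alternative with pattern $w$ is revealed everywhere, and its ranks sum to at most $|w|\Lambda+nk=(|w|+\frac12)\Lambda$. In every completion, the ranks of any other main alternative sum to at least $\Lambda\sum_i\min\{e_i,x_i\}\ge(|w|+1)\Lambda$. An alternative that is not main appears in at most one revealed prefix, so its ranks sum to at least $(|e|-K)\Lambda\ge(|w|+n-K)\Lambda\ge(|w|+1)\Lambda$. Hence the alternative with pattern $w$ is the unique winner, and $\opt\le7n\Lambda$.

\medskip\noindent\textbf{Simulation.} Suppose the algorithm has made $r_i$ queries to voter $i$, and let $d_i=\lfloor r_i/\Lambda\rfloor$. The \emph{labeled view} at $d$ lists the truncated pattern of each main alternative. It determines all responses so far.

Given the secrets, the labeled view at a fixed $d$ is a uniform arrangement of the multiset of truncations. Suppose $d$ increases to $d'$. Conditioned on the secrets and the history, the new labeled view is uniform among the arrangements of the new multiset that truncate to the old view. By Lemma~\ref{lem:mult}(ii), a player who sees $\X^{d'}$ can sample from this distribution. So a randomized player can simulate the algorithm, with the same joint distribution of secrets and final $d$. Lemma~\ref{lem:game} therefore applies to this $d$.

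\medskip\noindent\textbf{Online cost.} Condition on the secrets, the algorithm's coins, and the final labeled view. The winner is then uniform among the main alternatives with truncation $w^d$. If $d\not\ge w$, the pattern $w^d\in\X$ has an infinite coordinate. By Lemma~\ref{lem:mult}(i) there are at least $Q/2$ such alternatives, so the output is correct with conditional probability at most $2/Q\le1/100$. Consequently,
\[
\Pr\bigl[\,|d|\ge Rn/25600\,\bigr]\ge\frac23-\frac1{100}-\frac3{100}>\frac12 .
\]
The algorithm makes at least $\Lambda|d|$ queries. On some instance in the support, its expected cost is thus at least $Rn\Lambda/51200\ge R\cdot\opt/358400$.
\end{proof}

\section{Full Analysis of \sad}\label{app:upper}

Until the final paragraph, we analyze one attempt with $B\ge|d^\star|$ and ignore its cutoff. In a phase, $d^0$ denotes the value of $d$ at its start. Within a phase, $d$, $D$, and the estimates never decrease, so the weights never increase.

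Each phase has a bounded number of operations. Indeed, a step advances a voter whose depth is below $\lambda_m$ by at least $\sigma$ or at least to her next breakpoint. A survey followed directly by another survey has moved some $D_i$ to a breakpoint or to $\tau$.

\subsection{Accuracy of the Estimates}

Let $\epsilon=\sigma/(8g)=1/(8L^4)$. A state is \emph{accurate} if
\begin{equation}\label{eq:acc}
|v_a-c_a(D)|\le\epsilon\bigl(c_a(D)-c_a(d^0)\bigr)+\sigma/2\qquad\text{for all }a\in G.
\end{equation}
Steps preserve accuracy, because they leave $v_a-c_a(D)$ unchanged and do not decrease $c_a(D)$.

\begin{lemma}\label{lem:acc}
With probability at least $99/100$, all states of the attempt are accurate.
\end{lemma}
\begin{proof}
Condition on the start of a phase, and fix $a\in G$. At each visit of a survey, $\xi_a\in[0,\tau]$ is determined by the instance and the earlier coins. The error $v_a-c_a(D)$ changes by $\zeta=\xi_a(I/p-1)$, where $I$ indicates that the voter is sampled. Let $\eta=\epsilon p/\tau$. Conditioned on the past, we have $\E\zeta=0$, $|\eta\zeta|\le1$, and $\E(\eta\zeta)^2\le\eta^2\tau\xi_a/p=\eta\epsilon\xi_a$. Since $\exp(z)\le1+z+z^2$ for $|z|\le1$, both processes
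\[
\exp\Bigl(\pm\eta\bigl(v_a-c_a(D)\bigr)-\eta\epsilon\sum_{\text{visits so far}}\xi_a\Bigr)
\]
are nonnegative supermartingales starting at $1$. By Ville's inequality, such a process ever reaches $z>0$ with probability at most $1/z$. The sum of the $\xi_a$ is at most $c_a(D)-c_a(d^0)$, and $\eta\sigma/2=L^2/16$. A union bound gives total failure probability at most $2mJ\exp(-L^2/16)<1/100$.
\end{proof}

From now on, we halt the attempt at its first inaccurate state, if there is one. All expectations refer to this halted process.

\subsection{Progress in a Phase}

We maintain the following invariant at the start of each phase:
\begin{equation}\label{eq:inv}
G\text{ contains every winner,}\qquad\text{and}\qquad c_a(d^0)\ge\rho-g\ \text{ for all }a\in G.
\end{equation}
It holds in phase $0$ because $\rho\le B$. Lemma~\ref{lem:end} carries it to the next phase.

Let $\Psi=-\sigma\ln W$ and $\Delta=\rho+\sigma-\Psi$. The quantity $\Delta$ never increases within a phase. Write $\bar c$, $\bar C$, $\bar v$, and $\bar\mu$ for the averages under $y$ of $c_a(d)$, $c_a(D)$, $v_a$, and $\mu_a$. Since $\mu_a=\Psi-\sigma\ln y_a$ and the entropy of $y$ is at most $\ln m$,
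\begin{equation}\label{eq:soft}
\Psi\le\min_{a\in G}\mu_a\le\bar\mu\le\Psi+\sigma L.
\end{equation}

\begin{lemma}\label{lem:state}
Assume~\eqref{eq:inv}. In every accurate state:
\begin{enumerate}
\item[(i)] $|v_a-c_a(D)|\le\sigma$ for each $a\in G$ with $c_a(D)\le\rho+3g$;
\item[(ii)] $\sigma/2\le\Delta\le2g$;
\item[(iii)] $\bar v-\bar c\ge-\sigma$ and $\bar C-\bar c\le U\le\bar v-\bar c+2\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from~\eqref{eq:acc},~\eqref{eq:inv}, and $4\epsilon g=\sigma/2$.

A winner $w$ has $c_w(d)\le c_w(D)\le\rho$. By (i), $\Psi\le\mu_w\le\rho+\sigma/2$. At the start of the phase, $\Psi\ge\rho-g-\sigma L$. These bounds give (ii).

For (iii), note that $\bar v=2\bar\mu-\bar c\le\rho+g+\sigma+2\sigma L\le\rho+2g$. Put $X=\bar C-\rho+g$. Averaging~\eqref{eq:acc} gives $|\bar v-\bar C|\le\epsilon X+\sigma/2$. Hence $X\le3g+\epsilon X+\sigma/2$, so $X\le4g$ and $|\bar v-\bar C|\le\sigma$. The claims follow from $\bar C\ge\bar c$ and $U=(\bar v-\bar c)^++\sigma$.
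\end{proof}

\begin{lemma}\label{lem:end}
Assume~\eqref{eq:inv}, and suppose the phase ends in an accurate state. Every alternative kept in $G$ has $c_a(d)\ge\rho-g/L$. Every alternative deferred in this phase has $c_a(D)\ge\rho+g/(4L)$, and so is not a winner.
\end{lemma}
\begin{proof}
At the end, $y(S_i(d_i))<\sigma L^2/B$ for all $i$. Averaging~\eqref{eq:basic} with $e=d^\star$ gives $\bar c\ge\rho-\sigma L^2$. By~\eqref{eq:soft} and Lemma~\ref{lem:state}(iii), every $a\in G$ satisfies
\[
\mu_a\ge\bar\mu-\sigma L\ge\bar c-\sigma/2-\sigma L\ge\rho-2\sigma L^2=\rho-2g/L^2.
\]
If $a$ is kept, then $c_a(d)\ge\mu_a-g/(2L)\ge\rho-g/L$. If $a$ is deferred, then $v_a\ge\mu_a+g/(2L)\ge\rho+g/(3L)$. Were $c_a(D)<\rho+g/(4L)$, Lemma~\ref{lem:state}(i) would give $v_a<\rho+g/(4L)+\sigma<\rho+g/(3L)$, a contradiction.
\end{proof}

\subsection{The Cost of Surveys}

Let $\Gamma$ be the total increase of $|D|$ during all surveys of the attempt. Steps never increase $|D-d|$. So at any time, $|D-d|$ is at most the part of $\Gamma$ accrued in the current phase.

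\begin{lemma}\label{lem:survey}
We have $\E\Gamma\le12L^5B$, and the expected length read in surveys is at most $B$.
\end{lemma}
\begin{proof}
Between the starts of consecutive surveys in a phase, $\Delta$ drops by at least $\sigma\ln2$. By Lemma~\ref{lem:state}(ii), a phase has at most $1+2L^4/\ln2\le3L^4$ surveys. The attempt has at most $3L^5$.

Consider a visit, and let $\ell=D_i'-D_i$. If the voter is sampled, $\omega_a$ is multiplied by $\exp(-\xi_a/(2p\sigma))$, where $\xi_a\le\tau\le p\sigma$. Using $1-\exp(-z)\ge z/2$ on $[0,1]$, we see that $W$ drops by at least
\[
\frac1{4p\sigma}\sum_{a\in G}\omega_a\xi_a=\frac1{4p\sigma}\int_{D_i}^{D_i'}\omega(S_i(t))\,dt\ge\frac{\ell W_0}{4pB}.
\]
So in one survey, the values $\ell$ of the sampled voters sum to at most $4pB$. Whether a visit occurs, and its value $\ell$, are determined before its coin is flipped. The expected sum of $\ell$ over all visits of the survey is therefore at most $4B$. This gives $\E\Gamma\le12L^5B$.

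In each survey, $\sum_i(D_i'-d_i)\le\Gamma$. Each term is determined before its coin and is read with probability $p$. The expected length is thus at most $p\cdot3L^5\cdot\E\Gamma\le36B/L\le B$.
\end{proof}

\subsection{The Cost of Steps}

Call voter $i$ \emph{heavy} in a phase if $d_i^\star>\tau$, and \emph{light} otherwise. Let
\[
H=\sum_{i\text{ heavy}}\min\{d_i^\star,g\}.
\]
For a fixed voter, at most $21$ phases have $d_i^\star\le g<L^{21}d_i^\star$, and the scales $g<d_i^\star$ sum to at most $2d_i^\star$. Hence
\begin{equation}\label{eq:heavy}
\sum_{\text{phases}}H\le23B.
\end{equation}
At the start of a step, define
\[
q=\sum_i\int_{d_i\le t<\min\{D_i,d_i^\star\}}y(S_i(t))\,dt.
\]
An audit of an alternative drawn from $y$ has expected length $\bar C-\bar c$. It decreases $\sum_i(d_i^\star-d_i)^+$ by $q$ in expectation.

\begin{lemma}\label{lem:dichotomy}
If a step starts with $\Delta>4\sigma L$, then $\beta H\ge\Delta/2$ or $q\ge U/2$.
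\end{lemma}
\begin{proof}
Let $e_i=\min\{d_i^\star,d_i^0+g\}$. We claim that $c_a(d^0\vee e)\ge\rho$ for all $a\in G$. If some voter has $\min\{d_i^\star,x_{ia}\}>d_i^0+g$, she alone adds $g$ to $c_a(d^0)$, which suffices by~\eqref{eq:inv}. Otherwise $c_a(e)=c_a(d^\star)\ge\rho$. Since $d\ge d^0$, averaging~\eqref{eq:basic} now gives
\[
\rho-\bar c\le\sum_i\int_{d_i\le t<e_i}y(S_i(t))\,dt.
\]
Heavy voters contribute at most $\beta H$ to the right side. Light voters contribute at most $q$ at depths $t<D_i$. If a light voter contributes at a depth $t\ge D_i$, then $D_i<\tau$, so the last survey stopped at her because of the weight condition. Weights and sets have only shrunk since then, and $W>W_0/2$. Thus $y(S_i(t))<2\sigma/B$, and all such depths together contribute at most $2\sigma|d^\star|/B\le2\sigma$. We conclude that
\[
\rho-\bar c\le\beta H+q+2\sigma.
\]
On the other hand,~\eqref{eq:soft} and Lemma~\ref{lem:state}(iii) give
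\[
\rho-\bar c=(\rho-\bar\mu)+\frac{\bar v-\bar c}2\ge(\Delta-\sigma-\sigma L)+\frac U2-\sigma.
\]
Together, these yield $\beta H+q\ge\Delta+U/2-\sigma(L+4)\ge\Delta/2+U/2$.
\end{proof}

\begin{lemma}\label{lem:steps}
The expected total length of all steps is $O(B\ln L)$.
\end{lemma}
\begin{proof}
Conditioned on its starting state, a step has expected length at most $h+(h/U)(\bar C-\bar c)\le2h$. It suffices to bound $\E\sum h$.

The set $S_i$ is constant on $[t,t+h)$. So, whatever the audit does, the step raises $\mu_a$ by at least $h/2$ for every $a\in S_i(t)\cap G$. As $h\le\sigma$, it multiplies $W$ by at most $1-\beta h/(4\sigma)$. Hence it decreases $\Delta$ by at least $\beta h/4$. We distinguish three kinds of steps.

\medskip\noindent\textbf{Case 1: $\Delta\le4\sigma L$.} Every step has $\beta\ge\sigma L^2/B$, and $\Delta$ remains positive. These steps have $\sum h\le16B/L$ in each phase, and $\sum h\le16B$ overall.

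\medskip\noindent\textbf{Case 2: $\Delta>4\sigma L$ and $\beta H\ge\Delta/2$.} The step multiplies $\Delta$ by at most $\exp(-h/(8H))$. By Lemma~\ref{lem:state}(ii), these steps have $\sum h\le8H\ln(4L^4)$ in each phase. By~\eqref{eq:heavy}, the total is at most $184B\ln(4L^4)$.

\medskip\noindent\textbf{Case 3: all other steps.} Lemma~\ref{lem:dichotomy} gives $q\ge U/2$. The step decreases $\sum_i(d_i^\star-d_i)^+$ by at least $(h/U)q\ge h/2$ in conditional expectation. This quantity starts at no more than $B$, never increases during the attempt, and is nonnegative. So these steps have $\E\sum h\le2B$ over all phases.
\end{proof}

\subsection{Covering the Deferred Alternatives}

\begin{lemma}\label{lem:finish}
If all states are accurate and $\Gamma\le L^7B$, the attempt ends with a cover.
\end{lemma}
\begin{proof}
After the last phase, $G$ contains every winner, and its members have coverage at least $\rho-B/L^J\ge\rho-B/m$. After \topup{} they have coverage at least $\rho$, with equality for the winners. Hence $\hat\rho=\rho$.

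Let $d$ be the depths at this point, and let $r_a=\rho-c_a(d)>0$ for $a\in F$. Each $a\in F$ was deferred in some phase. If that phase had scale $g$, then $r_a\le g$ by~\eqref{eq:inv}. Let $D^\dagger$ be the coordinatewise maximum of $d$ and the final plans of all phases. Then $|D^\dagger-d|\le\Gamma$, and Lemma~\ref{lem:end} gives $c_a(D^\dagger)\ge\rho+r_a/(4L)$. Define
\[
e=(1-L^{-7})(d\vee d^\star)+L^{-7}D^\dagger.
\]
We have $e\ge d$ and $|e-d|\le2B$. By concavity, for all $a\in F$,
\[
c_a(e)\ge\rho+\frac{r_a}{4L^8}\ge\rho+\delta r_a=T_a.
\]
Lemma~\ref{lem:descent}, with $T=0$, shows that the final coverage of each $a\in F$ is at least
\[
T_a-\tfrac\delta2(1+\delta)r_a\ge\rho.
\]
The alternatives outside $F$ already had coverage at least $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider an attempt with $B\ge|d^\star|$. It has an inaccurate state with probability at most $1/100$, by Lemma~\ref{lem:acc}. In the halted process, Lemma~\ref{lem:survey} and Markov's inequality give $\Pr[\Gamma>L^7B]\le12/L^2<1/100$. By Lemmas~\ref{lem:survey} and~\ref{lem:steps}, the phases have expected length $O(B\ln L)$, and they exceed five times that bound with probability at most $1/5$. The two final subroutines have length at most $B+2B\ln(2L^9)$. So for a large enough absolute constant $C$, Lemma~\ref{lem:finish} shows that the attempt produces a cover before its cutoff with probability at least $3/4$.

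Let $B_0$ be the first budget that is at least $|d^\star|$. By Lemma~\ref{lem:reduction}(iii), $B_0\le4\opt$. The earlier budgets sum to less than $B_0$, and the attempts are independent. The expected total length is therefore at most
\[
C\ln L\,\Bigl(B_0+\sum_{t\ge0}4^{-t}\,2^tB_0\Bigr)=3CB_0\ln L.
\]
By Lemma~\ref{lem:reduction}, the expected number of queries is at most $\kappa(2+12C\ln L)\opt=O(\kappa\log\log m)\cdot\opt$.
\end{proof}

\end{document}
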